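\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\K{{\mathbb K}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\fa{{\mathfrak a}}
\def\fg{{\mathfrak g}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tr}{Tr}
\def\dirac{{\partial\mkern-9.5mu/}}

\title[Shimizu $L$-functions as eta functions]{Shimizu $L$-functions as
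eta functions on solvmanifolds and noncommutative tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Shimizu $L$-function of a totally real field of any degree
$n\geq 2$ is exactly the eta function of a spectral triple, in two ways.
The signature operator of the associated solvmanifold has a pseudodifferential
perturbation of order zero whose eta function is $L(s/n)$ for all $s$.
The same function is the eta function of a regular spectral triple on every
$n$-dimensional noncommutative torus, defined by a classical elliptic operator
on the standard spinor module. This improves a theorem of Marcolli, who
obtained the $L$-function of a real quadratic field, multiplied by an extra
factor, from a Lorentzian substitute for a spectral triple. We also show that
the operator on the solvmanifold cannot be a differential operator, and that a
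translation invariant operator on the torus cannot in general have the
principal symbol of a flat Dirac operator.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A cusp of the Hilbert modular variety of a totally real field of degree $n$ is
described by a lattice $\Lambda$ and a group of units $V$. These data determine
a solvmanifold $X$ of dimension $2n-1$ and a Dirichlet series $L(\Lambda,V,s)$,
the Shimizu $L$-function. Hirzebruch's conjecture on signature defects
\cite{Hirz}, proved by Atiyah--Donnelly--Singer \cite{ADS} and by M\"uller
\cite{Muller}, amounts to saying that this series agrees at $s=0$ with the eta
function of the signature operator $A$ of $X$. Bismut and Cheeger \cite{BC}
later gave a proof by adiabatic limits, in which the $L$-function arises, with
Gamma factors, from a transgression of the Euler class. These results identify
one value of the eta function with one value of the $L$-function. The two
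functions themselves are different.

\medskip

Marcolli \cite{Mar} looked for a spectral geometry on a noncommutative torus
which produces the whole $L$-function. For real quadratic fields she
constructed a Lorentzian spectral triple, related to the Dirac operator of $X$,
with eta function
\begin{equation}\label{old}
L(\Lambda,V,s/2)\ \sum_{k\in\Z}(v_0^{2k}+v_0^{-2k})^{-s/2},
\end{equation}
where $v_0$ generates $V$ (\cite{Mar}, \S 8). The second factor has a pole at
$s=0$. Moreover, the Lorentzian triple is not a spectral triple in the usual
sense: its Dirac operator is not self-adjoint and has infinite multiplicities,
the algebra acts by unbounded operators, and the eta function is defined
through matrix coefficients.

\medskip

Here we remove the extra factor and the restriction on the degree, and we work
with ordinary spectral triples and ordinary eta functions. Since any sequence
is the spectrum of a diagonal operator, the class of operators matters. Ours
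are self-adjoint classical elliptic pseudodifferential operators of order one.

\medskip

We begin in \S \ref{Ssolv} with an explicit, non-elliptic differential operator
on $X$ whose eta function is $L(\Lambda,V,s)$. All its eigenvalues but one in
each Fourier mode cancel in pairs. It is built from Witten's deformation of the
de Rham complex \cite{Wit}, and the cancellation resembles the one found by
Deninger and Singhof \cite{DS} on Heisenberg manifolds. We use the same complex
in \S \ref{Sindex} to prove an index theorem for the individual Fourier modes.

\smallskip

In \S \ref{Sdirac} we combine this with the Poincar\'e--Hopf theorem on a fiber
of the cosphere bundle, and obtain a self-adjoint pseudodifferential operator
$R$ of order zero with
\begin{equation}\label{main1}
\eta(A+R,s)=L(\Lambda,V,s/n)\qquad\text{for all } s\in\C
\end{equation}
(Theorem \ref{thmdirac} and Corollary \ref{corsign}). For real quadratic fields
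the Dirac operator of the 3-manifold gives in the same way
$\frac12L(\Lambda,V,s/2)$. No limit has to be taken. These operators also
define spectral triples on the deformations of $X$ whose fibers are
noncommutative tori.

\smallskip

In \S \ref{Storus} we turn to the noncommutative torus itself. We show in
Theorem \ref{thmtorus} that, on every noncommutative $n$-torus, the symbol of
the flat Dirac operator can be modified inside an arbitrarily narrow cone, and
on a bounded set, to give a regular spectral triple with
\begin{equation}\label{main2}
\eta(D,s)=L(\Lambda,V,s/n)\qquad\text{for all } s\in\C .
\end{equation}
This includes the tori with real multiplication, with the Hilbert space used in
\cite{Mar}. The difficulty is that $L$ is a sum over a fundamental domain for
$V$, while a smooth symbol cannot have a jump along the walls of that domain.
We overcome it by an obstruction argument in the cohomology of $V$. Two
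ingredients come from the study of special values: the use of multiplication by
integers, as in Sullivan \cite{Sul} and in \cite{BKL}, and the passage to
weights of mean zero, as in Cassou-Nogu\`es \cite{CN}.

\smallskip

Finally, in \S \ref{Sobstr} we disprove two natural strengthenings. Unless $L$
vanishes identically, no elliptic differential operator on any closed
odd-dimensional manifold has the eta function \eqref{main1}. For $\Q(\sqrt3)$,
no translation invariant operator with a flat Dirac type principal symbol
satisfies \eqref{main2}. We point out that the operators in \eqref{main1} and
\eqref{main2} depend on choices, and that we do not give a new proof of the
theorem of \cite{ADS} on the unperturbed operator. No result of \cite{ADS} or
\cite{Mar} is used in the proofs.

\section{Solvmanifolds and totally real fields}\label{Ssolv}

Let $\K$ be a totally real field of degree $n\geq2$, regarded as a subset of
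$\R^n$ through its real embeddings, and put $N(y)=y_1\cdots y_n$ for
$y\in\R^n$. We fix a lattice $M\subset\K$ of rank $n$, a coset
$\Lambda=\lambda_0+M\subset \K$, and a subgroup $V$ of finite index in the
totally positive units with $V\Lambda=\Lambda$. For $\epsilon\in\{\pm1\}^n$ let
$\cO_\epsilon$ be the open orthant of $\R^n$ containing $\epsilon$. We set
\begin{equation}\label{defL}
\zeta_\epsilon(s)=\sum_{\mu\in(\Lambda\cap\cO_\epsilon)/V}|N(\mu)|^{-s},
\qquad
L(\Lambda,V,s)=\sum_\epsilon N(\epsilon)\,\zeta_\epsilon(s).
\end{equation}
Shimizu's function is the case $\Lambda=M$. It vanishes for odd $n$, which is
one reason to allow cosets.

For a self-adjoint operator $D$ with discrete spectrum we write
$\eta(D,s)=\sum\sign(\lambda)|\lambda|^{-s}$, summed over the nonzero
eigenvalues with multiplicity. Identities between such series are proved for
large $\Re s$ and extend by analytic continuation.

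\subsection{Fourier modes}

Let $\fa=\{t\in\R^n\,|\,\sum t_i=0\}$. By Dirichlet's theorem $\log V$ is a
lattice in $\fa$. Let $G=\R^n\rtimes\fa$, with product
$(x,t)(x',t')=(x+e^tx',t+t')$, and put
$$ M^\vee=\{x\in\R^n\,|\,\langle x,M\rangle\subset2\pi\Z\},\qquad
\Gamma=M^\vee\rtimes\log V,\qquad X=\Gamma\backslash G. $$
The closed manifold $X$ is a bundle of $n$-tori over $\fa/\log V$. The
character $(x,t)\mapsto e^{i\langle\lambda_0,x\rangle}$ of $\Gamma$ defines a
flat line bundle $\cL$, trivial if $\Lambda=M$. All operators on $X$ will act
on sections of $\cL\otimes E$, for some finite dimensional Hermitian space $E$.
Such a section has the form
$$ \psi(x,t)=\sum_{\mu\in\Lambda}\psi_\mu(t)e^{i\langle\mu,x\rangle},\qquad
\psi_{v\mu}(t)=\psi_\mu(t+\log v)\quad(v\in V). $$
As in \cite{ADS}, the space $\cH$ of $L^2$ sections therefore decomposes as
\begin{equation}\label{modes}
\cH=\bigoplus_{\mu\in\Lambda/V}\cH_\mu,\qquad
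\cH_\mu=L^2(\fa,E)\ \text{ for }\mu\neq0,
\end{equation}
with $\cH_0=L^2(\fa/\log V,E)$ if $0\in\Lambda$. We denote by $\cH_\epsilon$
the sum of the $\cH_\mu$ with $\mu\in\cO_\epsilon$.

The operators $Y_j=-ie^{t_j}\partial/\partial x_j$ and the derivatives along
$\fa$ are left invariant. On $\cH_\mu$ the operator $Y_j$ is multiplication by
$y_j=e^{t_j}\mu_j$. Hence the differential operator $N=Y_1\cdots Y_n$ acts on
$\cH_\mu$ as the scalar $N(\mu)$.

Left translation identifies each cotangent space of $X$ with
$\fg^*=\fa^*\oplus\R^n$. We write its elements as $\xi=(p,y)$, where $y_j$ is
the symbol of $Y_j$. We choose any Euclidean norm on $\fa$ and give $X$ the
metric
\begin{equation}\label{metric}
|\xi|^2=|p|^2+\frac1n\sum_jy_j^2 .
\end{equation}
Its scalar Laplacian, acting on $\cL\otimes E$, is denoted by $\Delta$. It
preserves \eqref{modes}.

\subsection{The Witten complex}

For a smooth real function $f$ on $\fa$, let $d_f=d+df\wedge$ and
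$Q_f=d_f+d_f^*$, acting on differential forms on $\fa$.

\begin{lem}\label{witten}
Suppose that the Hessian of $f$ is positive definite everywhere and that
$e^{-f}\in L^2(\fa)$. Then the square integrable solutions of $Q_f\omega=0$ are
the multiples of the function $e^{-f}$.
\end{lem}

\proof For a compactly supported form $\phi$ one has the Bochner formula
$$ \|Q_f\phi\|^2=\|(\nabla+df)\phi\|^2+2\langle\Hess(f)\phi,\phi\rangle . $$
Here the Hessian acts on forms as a derivation, so it is zero in degree zero
and positive definite in positive degrees. A solution $\omega$ is smooth. Apply
the formula to $\phi(t)=\chi(t/r)\omega(t)$, with $\chi$ a cutoff equal to $1$
near the origin. The left side is $O(r^{-2})$, and both integrands on the right
are nonnegative. Letting $r\to\infty$ shows that $\omega$ has degree zero and
that $(d+df)\omega=0$.
\endproof

\subsection{An explicit differential operator}

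Take $E=\bigwedge\fa^*\otimes\C$, and let $d$ be the exterior derivative in the
variable $t$. For $h>0$ consider the left invariant operator
$$ P_h=h^{-1}(\delta+\delta^*)+(-1)^{\deg}N,\qquad
\delta=d+2\sum_jY_j^2\,dt_j\wedge\,. $$

\begin{prop}\label{explicit}
The operator $P_h$ is essentially self-adjoint, has compact resolvent, and
satisfies $\eta(P_h,s)=L(\Lambda,V,s)$. The numbers $N(\mu)$, for
$\mu\in(\Lambda\smallsetminus\{0\})/V$, are eigenvalues for every $h$, and the
other nonzero eigenvalues tend to infinity in absolute value as $h\to0$.
\end{prop}

\proof On $\cH_\mu$ we have $\delta+\delta^*=Q_f$ with $f=\sum y_j^2$ and
$y=e^t\mu$. This is a Dirac type operator with a smooth symmetric potential on
a complete manifold, so it is essentially self-adjoint on compactly supported
forms. Thus $P_h$ is essentially self-adjoint. On $\cH_\mu$ we have
$$ P_h^2=h^{-2}Q_f^2+N(\mu)^2,\qquad Q_f^2=\nabla^*\nabla+|df|^2+O(|y|^2), $$
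uniformly in $\mu$. The form $df=2\sum y_j^2dt_j$ vanishes only where all
$y_j^2$ are equal. By homogeneity it follows that $|df|^2+N(y)^2\geq c|y|^4$
for $|y|\geq1$, with $c>0$. Hence $P_h^2\geq c_h\Delta-C_h$ with $c_h>0$. So
the resolvent is compact and the eta series converges for large $\Re s$.

On an eigenspace of $Q_f^2$ in $\cH_\mu$ with nonzero eigenvalue, $Q_f$ and
$(-1)^{\deg}$ are invertible and anticommute, so both have trace zero. There
$P_h$ has trace zero and scalar square, and contributes nothing to the eta
function. For $\mu\neq0$ the kernel of $Q_f$ is a line in degree zero, by Lemma
\ref{witten}, and $P_h$ acts on it by $N(\mu)$. For $\mu=0$ it acts on the
kernel by zero. The last statement follows from the formula for $P_h^2$.
\endproof

\section{An index theorem for the Fourier modes}\label{Sindex}

Let $S=\C^{2^{n-1}}$ be the spinor module of $\fg^*$, with Hermitian Clifford
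multiplication $c(\xi)$, so that $c(\xi)^2=|\xi|^2$. The two inequivalent
choices $c$ and $-c$ correspond to the two orientations of $X$. The left
invariant framing defines a spin structure, and the Dirac operator $\dirac$ on
$\cL\otimes S$ is left invariant with principal symbol $c(\xi)$. From now on
$E=S$.

\subsection{Invariant symbols}

Let $\Psi^m$ be the space of classical pseudodifferential operators of order
$m$ which commute with the projections onto all the $\cH_\mu$ and whose
principal symbol depends only on $\xi\in\fg^*$. All of them commute with $N$.
We regard principal symbols as functions on the unit sphere
$\Sigma\subset\fg^*$, which has dimension $2n-2$.

Every smooth $q:\Sigma\to\End(S)$ is the principal symbol of an element of
$\Psi^m$. Indeed, it is the symbol of a right convolution on $G$ by a compactly
supported distribution, and right translations preserve each $\cH_\mu$. For
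$m=0$ we write $\Op(q)$ for such an operator. It is unique modulo compact
operators. Thus $\Op$ extends to a $*$-homomorphism from $C(\Sigma,\End(S))$ to
the Calkin algebra of $\cH_\epsilon$, and to that of each $\cH_\mu$. Put
$$ \Omega_\epsilon=\{(p,y)\in\Sigma\,|\,\epsilon_jy_j\geq0\text{ for all }j\},
\qquad e_\epsilon=(0,\epsilon)\in\Omega_\epsilon . $$
The set $\Omega_\epsilon$ lies in the closed hemisphere centered at
$e_\epsilon$, and each half great circle from $e_\epsilon$ to $-e_\epsilon$
meets $\partial\Omega_\epsilon$ exactly once. So it is a closed ball with
boundary $S^{2n-3}$.

\begin{lem}\label{calkin}
If $q$ vanishes on $\Omega_\epsilon$, then $\Op(q)$ is compact on
$\cH_\epsilon$. If $q$ vanishes on $\partial\Omega_\epsilon$, then $\Op(q)$ is
compact on $\cH_\mu$ for each $\mu\in\Lambda\cap\cO_\epsilon$.
\end{lem}

\proof It suffices to treat scalar symbols. The kernel of a $*$-homomorphism
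defined on $C(\Sigma)$ consists of the functions vanishing on some closed set.
The operator $(1+\Delta)^{-1/4}\epsilon_jY_j(1+\Delta)^{-1/4}$ has symbol
$\epsilon_jy_j$ and is nonnegative on $\cH_\epsilon$. So in both cases the
closed set lies in $\Omega_\epsilon$. The operator $N(1+\Delta)^{-n/2}$ has
symbol $N(y)$ and is compact on $\cH_\mu$. So in the second case the closed set
also lies in $\{N(y)=0\}$.
\endproof

\subsection{Computation of the index}

Let $\gamma\in\Psi^0$ be the sign of $\dirac$, taken to be $+1$ on the kernel.
It is a self-adjoint involution with symbol $c(\xi)$.

\begin{prop}\label{index}
For one of the two orientations of $X$ the following holds for all $\epsilon$.
Let $w$ be a smooth tangent vector field on $\Sigma$ whose only zero in
$\Omega_\epsilon$ is $e_\epsilon$, with index $1$. Let $F\in\Psi^0$ be
self-adjoint, with symbol $c(w(\xi))$ and with $F\gamma=-\gamma F$. Then
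$\Ker F\cap\cH_\mu$ is finite dimensional for
$\mu\in(\Lambda\cap\cO_\epsilon)/V$, and for all but finitely many such $\mu$
$$ \Tr(\gamma\,|\,\Ker F\cap\cH_\mu)=N(\epsilon). $$
\end{prop}

\proof By Lemma \ref{calkin}, $F$ is Fredholm on $\cH_\mu$. The trace is the
index of $F$ as a map from the $+1$ to the $-1$ eigenspace of $\gamma$ in
$\cH_\mu$.

We first make the grading constant. Write $e=e_\epsilon$ and $\gamma_0=c(e)$,
and let $S^\pm$ be the eigenspaces of $\gamma_0$. For $\xi\in\Omega_\epsilon$
the matrix
$$ u(\xi)=c(e)\,c(e+\xi)/|e+\xi| $$
is unitary. It satisfies $u(\xi)c(\xi')u(\xi)^*=c(r_\xi\xi')$, where $r_\xi$ is
a rotation with $r_\xi\xi=e$ and $r_e=1$. Extend $u$ smoothly to $\Sigma$ and
put
$$ U_\pm=\tfrac14(1\pm\gamma_0)\Op(u)(1\pm\gamma), $$
viewed as a map from the $\pm1$ eigenspace of $\gamma$ to that of $\gamma_0$.
By Lemma \ref{calkin} the operators $U_\pm^*U_\pm-1$ and $U_\pm U_\pm^*-1$ are
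compact on $\cH_\epsilon$, so their norms on $\cH_\mu$ tend to zero. Thus
$U_\pm$ is invertible on $\cH_\mu$ for all but finitely many $\mu$. For these
$\mu$ we have to compute the index of $U_-FU_+^*$. Its symbol on
$\Omega_\epsilon$ is
$$ c(\tilde w(\xi)):S^+\to S^-,\qquad \tilde w(\xi)=r_\xi w(\xi)\in e^\perp . $$

By Lemma \ref{calkin} this index depends only on the homotopy class of the map
$\tilde w:\partial\Omega_\epsilon\to e^\perp\smallsetminus\{0\}$. On
$\Omega_\epsilon$, both $\tilde w$ and the orthogonal projection
${\rm pr}$ onto $e^\perp=T_e\Sigma$ vanish only at $e$, with local degree $1$.
By Hopf's theorem we may replace $\tilde w$ by ${\rm pr}$.

Now consider the linear isomorphism
$$ \ell:e^\perp\to\fa^*\oplus\fa^*,\qquad
\ell(p,y)=\Big(p,\sum_j\epsilon_jy_j\,dt_j\Big), $$
with polar decomposition $\ell=\ell_0|\ell|$. Since $|\ell|$ is homotopic to
the identity, we may replace ${\rm pr}$ by $\ell_0^{-1}\ell\circ{\rm pr}$. The
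Clifford module $(S,c\circ\ell_0^{-1})$ of $\fa^*\oplus\fa^*$ is irreducible.
It is therefore unitarily equivalent to $\bigwedge\fa^*\otimes\C$, where
$(p,q)$ acts by $(ip+q)\wedge$ plus its adjoint. Under this equivalence
$\gamma_0$ becomes $\kappa_\epsilon(-1)^{\deg}$, for some sign
$\kappa_\epsilon$.

Since $\sum dt_j=0$ on $\fa$, the map $\ell\circ{\rm pr}$ is given by the same
formula as $\ell$. So we have arrived at the symbol of $Q_f(1+\Delta)^{-1/2}$,
where $f=\sum\epsilon_jY_j$ acts on $\cH_\mu$ as $\sum|\mu_j|e^{t_j}$. The
function $e^{-f}$ defines a smooth section on $X$. By Lemma \ref{witten} this
operator, from even to odd forms in $\cH_\mu$, has a one-dimensional kernel and
no cokernel. The required index is thus $\kappa_\epsilon$.

Fix an orthonormal basis $(b_k)$ of $\fa^*\oplus\fa^*$. The volume element
$c(e)\prod_kc(\ell_0^{-1}b_k)$ is $\kappa_\epsilon$ times a scalar independent
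of $\epsilon$. The isometry $(p,y)\mapsto(p,(\epsilon_jy_j)_j)$ has determinant
$N(\epsilon)$, and carries the basis $(e,\ell_0^{-1}b_k)$ attached to
$(1,\ldots,1)$ to the one attached to $\epsilon$. Hence
$\kappa_\epsilon=N(\epsilon)\kappa_{(1,\ldots,1)}$. Replacing $c$ by $-c$
changes the sign of the volume element, so $\kappa_{(1,\ldots,1)}=1$ for one
orientation.
\endproof

We use this orientation in what follows.

\section{The Shimizu $L$-function and the Dirac operator}\label{Sdirac}

We keep the sign $\gamma$ of $\dirac$ and change its absolute value by an
operator of order zero. The new absolute value will commute with an operator
$Q$ that exchanges the two eigenspaces of $\gamma$, so that only the kernel of
$Q$ contributes to the eta function. The symbol of $Q$ is a vector field on
$\Sigma$. Since $\Sigma$ has Euler characteristic $2$, we can give it two zeros
of index $1$, and these select two orthants.

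\subsection{A vector field on the sphere}

Choose a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ near $0$, $\chi=1$
near $1$, and $\chi'(u)<u^{-2}$ for $0<u\leq1$. Put
$$ z=\frac{u}{1-u+u\chi(u)},\qquad g=\frac{1-u}{1-u+u\chi(u)}. $$
Since $1/z=1/u-1+\chi(u)$, the map $u\mapsto z$ is a diffeomorphism of $[0,1]$,
and we regard $g$ as a smooth function of $z$. It is positive on $[0,1)$,
equals $1$ near $0$, equals $1-z$ near $1$, and satisfies
\begin{equation}\label{gid}
g(z)+z\,\chi\Big(\frac{z}{g(z)+z}\Big)=1 .
\end{equation}

On $\Sigma$ we have $N(y)^2\leq1$, with equality exactly at the points
$e_\epsilon$, and these maxima are nondegenerate. To see this, parametrize the
rays through the interior of $\Omega_\epsilon$ by
$\xi=(p,(\epsilon_je^{t_j})_j)$ with $t\in\fa$. Then
$N(y)^2/|\xi|^{2n}=(|p|^2+\frac1n\sum e^{2t_j})^{-n}$.

Fix two distinct sign vectors $\alpha,\beta\in\{\pm1\}^n$. Define a smooth
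function $\varrho$ on $\Sigma$ by $\varrho=g(N(y)^2)$ on
$\Omega_\alpha\cup\Omega_\beta$ and $\varrho=1$ elsewhere.

\begin{lem}\label{field}
There is a smooth tangent vector field $w$ on $\Sigma$ with $|w|^2=\varrho$
whose two zeros $e_\alpha$ and $e_\beta$ have index $1$.
\end{lem}

\proof The function $\varrho\geq0$ vanishes only at $e_\alpha$ and $e_\beta$,
where it has nondegenerate minima. By the Morse lemma $\varrho=\sum x_k^2$ in
suitable coordinates near each of them. There we put $w_0=\sum x_kf_k$, with
$(f_k)$ an orthonormal frame having the orientation of the coordinates. Both
indices are $1$, and their sum is the Euler characteristic of $\Sigma$. By
Hopf's theorem $w_0$ extends to $\Sigma$ without further zeros. Take
$w=\sqrt\varrho\,w_0/|w_0|$, which equals $w_0$ near the zeros.
\endproof

\subsection{Functional calculus}

We use two standard facts. First, real powers of a nonnegative classical
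elliptic operator of positive order, defined to be zero on its kernel, are
classical and have the expected principal symbols \cite{See}. Second, let $Z$
be a self-adjoint classical operator of order zero with scalar principal symbol
$\sigma_Z$, and let $\varphi$ be smooth. Then $\varphi(Z)$ is classical of
order zero, with principal symbol $\varphi(\sigma_Z)$ (see \cite{Str} and
\cite{Tay}, Chapter XII). For the latter one takes $\varphi$ with compact
support and integrates $e^{irZ}$ against its Fourier transform. The homogeneous
terms in the symbol of $e^{irZ}$ are $e^{ir\sigma_Z}$ times polynomials in $r$,
and by Duhamel's formula the remainders grow polynomially in $r$.

Let $E_\epsilon$ be the projection onto $\cH_\epsilon$. It is not
pseudodifferential, but we have the following substitute.

\begin{lem}\label{cut}
Let $T\in\Psi^m$ have essential support disjoint from $\{N(y)=0\}$. Then
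$E_\epsilon T\in\Psi^m$. Its principal symbol is that of $T$ on
$\Omega_\epsilon$ and zero elsewhere.
\end{lem}

\proof The projection $E_\epsilon$ commutes with $\Delta$, so its product with
a smoothing operator is smoothing. It also commutes with functions on the base
$\fa/\log V$, so we can work over a small ball in the base. There it is the
Fourier multiplier $1_{\cO_\epsilon}(\mu)$, where $(p,\mu)$ are the variables
dual to $(t,x)$. Choose a classical symbol $b(p,\mu)$ of order zero which
vanishes near the origin and in a conic neighborhood of $\{N(\mu)=0\}$, and
which equals $1$ at infinity near the essential support of $T$. Modulo
smoothing operators, $E_\epsilon T$ is the multiplier $1_{\cO_\epsilon}b$
composed with $T$. Since $1_{\cO_\epsilon}b$ is again a classical symbol, the
claim follows.
\endproof

\subsection{The perturbed Dirac operator}

\begin{thm}\label{thmdirac}
For any two distinct $\alpha,\beta\in\{\pm1\}^n$ there is a self-adjoint
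classical pseudodifferential operator $R$ of order zero on $X$ such that
$$ \eta(\dirac+R,s)=N(\alpha)\,\zeta_\alpha(s/n)+N(\beta)\,\zeta_\beta(s/n). $$
\end{thm}

\proof Let $w$ be as in Lemma \ref{field}. Choose a symmetric $Q_0\in\Psi^n$
with symbol $c(w)$, and put $Q=\frac12(Q_0-\gamma Q_0\gamma)$. Then $Q$
anticommutes with $\gamma$. It still has symbol $c(w)$, because
$w(\xi)\perp\xi$. The operator
$$ W_0=Q^2+N^2\in\Psi^{2n} $$
is nonnegative and elliptic, with scalar symbol $\varrho+N(y)^2$. It commutes
with $Q$, $\gamma$ and $N$. Thus $\cH$ is the orthogonal sum of the finite
dimensional spaces of smooth sections
$$ \cH_{\mu,\lambda}=\cH_\mu\cap\Ker(W_0-\lambda). $$
These are preserved by $Q$ and $\gamma$, and $Q^2$ acts on them as the scalar
$\lambda-N(\mu)^2$.

Put $Z=N^2W_0^{-1}\in\Psi^0$, and choose a smooth $\varphi$ with $\varphi(0)=1$
and $\varphi\chi=0$. Then $\varphi(Z)\chi(Z)=0$, and $\varphi(Z)$ is elliptic
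along $\{N(y)=0\}$. So the essential support of $\chi(Z)$ misses this set. By
Lemma \ref{cut} the operator
\begin{equation}\label{defW}
W=Q^2+(E_\alpha+E_\beta)N^2\chi(Z)
\end{equation}
belongs to $\Psi^{2n}$. By \eqref{gid} its symbol is $1$ on all of $\Sigma$. It
acts on each $\cH_{\mu,\lambda}$ as a nonnegative scalar. Therefore
$$ D=\gamma\,W^{1/(2n)} $$
is self-adjoint and classical of order one, with principal symbol $c(\xi)$. In
other words $D-\dirac$ has order zero.

We compute the eta function of $D$. If $Q^2\neq0$ on $\cH_{\mu,\lambda}$, then
$Q$ exchanges the two eigenspaces of $\gamma$ there, and the contribution is
zero. On $\Ker Q\cap\cH_\mu$ we have $W=0$ unless
$\mu\in\cO_\alpha\cup\cO_\beta$. In that case $Z=1$ and $W=N(\mu)^2$. Hence
$$ \eta(D,s)=\sum_{\mu\in(\Lambda\cap(\cO_\alpha\cup\cO_\beta))/V}
\Tr(\gamma\,|\,\Ker Q\cap\cH_\mu)\ |N(\mu)|^{-s/n}. $$
The operator $F=QW_0^{-1/2}$ has the same kernel as $Q$, and its symbol is a
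positive function times $c(w)$. By Proposition \ref{index}, all but finitely
many of the traces equal $\sign N(\mu)$.

So the required function differs from $\eta(D,s)$ by a finite sum of terms
$\pm\lambda^{-s}$ with $\lambda>0$. Since $Q$ has infinite rank, an eigenbasis
of $D$ contains infinitely many disjoint pairs of smooth eigenvectors with
opposite eigenvalues. For each term we take one such pair and change its
eigenvalues to $\pm\lambda$ and $0$. This adds a self-adjoint smoothing
operator to $D$ and gives the required eta function.
\endproof

Let $A$ be the signature operator of \cite{APS} on even forms on $X$, with
coefficients in $\cL$.

\begin{cor}\label{corsign}
There is a self-adjoint classical pseudodifferential operator $R$ of order zero
such that
$$ \eta(A+R,s)=L(\Lambda,V,s/n). $$
If $n=2$ and $\Lambda=M$, there is also such an operator $R'$ on spinors with
$\eta(\dirac+R',s)=\frac12L(\Lambda,V,s/2)$.
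\end{cor}

\proof With compatible sign conventions, $A$ is the Dirac operator twisted by
the spinor bundle, which the framing trivializes. So it differs by a bundle
endomorphism from the sum of $2^{n-1}$ copies of $\dirac$. Divide the $2^n$
sign vectors into $2^{n-1}$ pairs and apply Theorem \ref{thmdirac} once for
each pair. For the second statement take $\alpha=(1,1)$ and $\beta=(1,-1)$, and
note that $\zeta_{-\epsilon}=\zeta_\epsilon$ when $\Lambda=M$.
\endproof

\subsection{Isospectral deformations}

Let $\sigma:\K\times\K\to U(1)$ be an alternating $V$-invariant bicharacter.
Following the method of Connes and Landi \cite{CoLa}, which was applied to
solvmanifolds in \cite{Mar}, we let a function
$a=\sum_{\lambda\in M}a_\lambda(t)e^{i\langle\lambda,x\rangle}$ in
$C^\infty(X)$ act on sections by
$$ (\pi_\sigma(a)\psi)_\mu=\sum_{\lambda\in M}\sigma(\lambda,\mu-\lambda)\,
a_\lambda\,\psi_{\mu-\lambda}. $$
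The result is again a section on $X$, because $\sigma$ is $V$-invariant. These
operators form an involutive algebra $C^\infty(X)_\sigma$, the algebra of a
bundle of noncommutative tori over $\fa/\log V$. For $n=2$ we can take
$\sigma(\lambda,\mu)=\exp(\pi i\theta\det(\lambda,\mu))$ for any real $\theta$,
with the determinant computed in a basis of $M$. In particular, every
noncommutative torus with real multiplication by $\K$ occurs as a fiber.

\begin{cor}
Each of the operators in Theorem \ref{thmdirac} and Corollary \ref{corsign}
defines a $(2n-1)^+$-summable spectral triple on $C^\infty(X)_\sigma$.
\end{cor}

\proof The norm of $\pi_\sigma(a)$ is at most
$\sup_t\sum_\lambda|a_\lambda(t)|<\infty$. For a left invariant vector field
$Y$ we have $[Y,\pi_\sigma(a)]=\pi_\sigma(Ya)$. So $\dirac$ and $A$ have
bounded commutators with the algebra, and so do their bounded perturbations.
Summability follows from ellipticity.
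\endproof

\section{Spectral triples on noncommutative tori}\label{Storus}

Let $\Theta$ be a real antisymmetric $n\times n$ matrix. The smooth
noncommutative torus $\cA_\Theta$ consists of the rapidly decreasing series in
the unitaries
$$ U_l\,e_k=e^{\pi i\langle l,\Theta k\rangle}e_{k+l}\qquad(k,l\in\Z^n) $$
on $\ell^2(\Z^n)$. Fix a Euclidean norm on $\R^n$, with spinor module
$S_0=\C^{2^{[n/2]}}$ and Hermitian Clifford multiplication $c_0$. A classical
symbol $D:\R^n\to\End(S_0)$ defines the translation invariant operator
$e_k\otimes\psi\mapsto e_k\otimes D(k)\psi$ on $\ell^2(\Z^n)\otimes S_0$. It is
a classical pseudodifferential operator in the calculus of Connes \cite{CoCR};
see \cite{LP} for the general theory of eta functions in this calculus. The
flat Dirac operator has symbol $c_0(\xi)$.

\subsection{Elementary pairs}

In this section a {\em positive symbol} is a real classical symbol of order one
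on $\R^n$ with positive principal part. A closed cone is {\em pointed} if,
apart from the origin, it lies in an open half space.

\begin{defn}
Two positive symbols $a,b$ form an elementary pair if $a(\xi)=b(\xi)$ for all
large $\xi$ outside some pointed cone. We then put
$$ \nu_{a,b}(\lambda)=\#\{k\in\Z^n\,|\,a(k)=\lambda\}
-\#\{k\in\Z^n\,|\,b(k)=\lambda\}. $$
We identify two functions of $\lambda$ that agree for large $\lambda$, and
denote by $\cR$ the group generated by the $\nu_{a,b}$.
\end{defn}

Invertible affine changes of variable preserve elementary pairs. So we obtain
the same group if we replace $\Z^n$ by any coset of any lattice.

Fix an orthant $\cO=\cO_\epsilon$. For a $V$-invariant function $m:\cO\to\Z$ we
put
$$ \nu_m(\lambda)=\sum_{y\in\cO/V,\ |N(y)|^{1/n}=\lambda}m(y), $$
provided that this sum is finite for large $\lambda$. We call $\Phi:\K\to\Z$
{\em periodic} if it is a finite integer combination of indicator functions of
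cosets of lattices in $\K$, and we extend it by zero to $\R^n$. It has a
density $\dens(\Phi)\in\Q$, normalized by $\dens(1_M)=1$. Our aim is to show
that $\nu_\Phi\in\cR$ for every $V$-invariant periodic $\Phi$.

The map $y\mapsto(\log|y_j|-\frac1n\log|N(y)|)_j$ identifies the set of rays in
$\cO$ with $\fa$, and $V$ acts on it by translations. We view functions on
$\fa$ as functions on $\cO$, homogeneous of degree zero. For any small $r>0$, a
partition of unity on the compact torus $\fa/\log V$ gives smooth $V$-invariant
functions
\begin{equation}\label{steps}
0=\phi_0\leq\phi_1\leq\cdots\leq\phi_J=1
\end{equation}
on $\fa$ with the following property. The difference $\phi_j-\phi_{j-1}$ is
supported in the interiors of the $V$-translates of a closed ball $B_j$ of
radius $r$, and these translates are disjoint. We write $C_j\subset\cO$ for the
cone over $B_j$. Its closure is pointed.

\begin{lem}\label{scale}
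Let $\Psi$ be periodic and $V$-invariant, and let $\Psi_2(y)=\Psi(y/2)$. Then
$\nu_\Psi-\nu_{\Psi_2}\in\cR$.
\end{lem}

\proof Let $\nu_j$ count the values of $(1+\phi_j)|N|^{1/n}$ on $\cO/V$ with
weight $\Psi$. Then $\nu_0=\nu_\Psi$ and $\nu_J=\nu_{\Psi_2}$. Only the points
of $C_j$ contribute to $\nu_j-\nu_{j-1}$. The two functions in question agree
near the boundary of $C_j$. So they extend from $C_j$ to smooth positive
homogeneous functions on $\R^n\smallsetminus\{0\}$ which agree outside $C_j$.
After smoothing at the origin they form an elementary pair. Writing $\Psi$ as a
combination of cosets, we get $\nu_j-\nu_{j-1}\in\cR$.
\endproof

\subsection{Periodic chains}

Think of a periodic function of density zero as a configuration of positive and
negative points. We want to move the points by bounded amounts until they
cancel. The motion may depend on the direction in $\cO$, but it has to be
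compatible with $V$. The next two lemmas provide it.

A lattice in $\K$ acts on $\K^{j+1}$ by simultaneous translation of the
coordinates. Let $\cP_j$ be the group of functions $\K^{j+1}\to\Z$ generated by
the indicator functions of the orbits of all lattices. Push-forward along the
maps which omit or repeat a coordinate makes $\cP$ a simplicial abelian group,
on which $V$ acts. The group $\cP_0$ consists of the periodic functions.

\begin{lem}\label{homology}
For $0\leq j<n$ there is an isomorphism of $V$-modules
$H_j(\cP)\cong\bigwedge^j_\Q\K$, given for $j=0$ by the density. For $0<j<n$ we
have $H^*(V,H_j(\cP))=0$.
\end{lem}

\proof Let $\cP^{(m)}\subset\cP$ be generated by the orbits of $mM$. It is the
complex of coinvariants of $\Z[\K^{\bullet+1}]$, which is a free resolution of
$\Z$ over the group ring of $mM$. So $H_j(\cP^{(m)})=\bigwedge^j(mM)$.

The map $\cP^{(km)}\to\cP^{(m)}$ which sends an orbit to the orbit containing
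it induces the inclusion $\bigwedge^j(kmM)\subset\bigwedge^j(mM)$. Its
composite with the inclusion $\cP^{(m)}\subset\cP^{(km)}$ is multiplication by
$k^n$. So the latter inclusion induces multiplication by $k^n$ inside
$\bigwedge^j_\Q\K$. Since $\cP$ is the union of the $\cP^{(m)}$, we obtain
$$ H_j(\cP)=\bigcup_m m^{-n}{\textstyle\bigwedge^j}(mM)
=\bigcup_m m^{j-n}{\textstyle\bigwedge^j}M={\textstyle\bigwedge^j_\Q}\K
\qquad(j<n). $$
For $j=0$ a coset of $mM$ corresponds to its density $m^{-n}$.

The eigenvalues of $v\in V$ on $\bigwedge^j_\Q\K$ are the products of $j$ of
the coordinates $v_1,\ldots,v_n$. For $0<j<n$ each such product equals $1$ only
on a hyperplane of $\fa$. Finitely many hyperplanes do not cover $\log V$, so
$v-1$ is invertible for some $v$. Since $V$ is abelian, $v-1$ induces zero on
cohomology, which therefore vanishes.
\endproof

Choose a $V$-invariant triangulation $\cT$ of $\fa$ in which no simplex has two
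vertices in the same orbit. Let $\cT'$ be the simplicial complex whose vertices
are the pairs $(x,0)$ and $(x,1)$, for $x$ a vertex of $\cT$, and whose
simplices are the sets which project onto simplices of $\cT$. It contains two
disjoint copies $\cT_0$ and $\cT_1$ of $\cT$. By ordering the orbits of
vertices we order the vertices of each simplex $\tau$ in a $V$-invariant way.
Elements of $\cP_{\dim\tau}$ then become functions on $\K^\tau$.

\begin{lem}\label{coupling}
Let $\Phi$ be periodic and $V$-invariant, with density zero. There is a
$V$-equivariant family $\omega_\tau\in\cP_{\dim\tau}$, indexed by the simplices
of $\cT'$, with the following properties.
\begin{enumerate}
\item For $\tau'\subset\tau$, the push-forward of $\omega_\tau$ to $\K^{\tau'}$
is $\omega_{\tau'}$.
\item For $\tau$ in $\cT_0$, the function $\omega_\tau$ is the push-forward of
$\Phi$ along the diagonal $\K\to\K^\tau$.
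\item For $\tau$ in $\cT_1$ we have $\omega_\tau=0$.
\end{enumerate}
\end{lem}

\proof Let $\overline\cP$ be the normalized chain complex of $\cP$. Consider
the equivariant chain map $f:C_*(\cT_0)\to\overline\cP$ which sends every
vertex to $\Phi$ and vanishes in positive degrees. The complex $C_*(\cT_0)$ is
a free resolution of $\Z$ over $\Z[V]$, of length $n-1$. So the successive
obstructions to an equivariant null-homotopy of $f$ lie in $H^j(V,H_j(\cP))$,
for $0\leq j\leq n-1$. The first is $\dens(\Phi)=0$, and the others vanish by
Lemma \ref{homology}. Thus $f=\partial H+H\partial$ with $H$ equivariant.

Extend $H$ by zero to the other simplices of $\cT'$. Then
$\partial H+H\partial$ is an equivariant chain map $C_*(\cT')\to\overline\cP$,
equal to $f$ on $\cT_0$ and to zero on $\cT_1$. By the Dold--Kan correspondence
(\cite{Wei}, \S 8.4), such chain maps correspond naturally to simplicial maps
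$\omega:\cT'\to\cP$, and $f$ corresponds to the constant map at the vertex
$\Phi$. This is the assertion.
\endproof

\subsection{Cancellation of lattice points}

\begin{lem}\label{zero}
If $\Phi$ is periodic and $V$-invariant, with density zero, then
$\nu_\Phi\in\cR$.
\end{lem}

\proof Let $(\psi_x)$ be a smooth $V$-equivariant partition of unity on $\fa$,
with $\psi_x$ supported in the open star of the vertex $x$. Take the radius in
\eqref{steps} so small that, for each $j$, the vertices $x$ for which the
support of $\psi_x$ meets $B_j$ span a simplex. For each $j$ we get a partition
of unity indexed by the vertices of $\cT'$,
$$ \psi^j_{(x,0)}=(1-\phi_j)\psi_x,\qquad \psi^j_{(x,1)}=\phi_j\psi_x . $$
For $y\in\cO$ choose a simplex $\tau$ of $\cT'$ containing every vertex $i$
with $\psi^j_i(y)\neq0$, and put
\begin{equation}\label{mj}
m_j(y)=\sum\Big\{\omega_\tau(z)\ \Big|\ z\in\K^\tau,\
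\sum_{i\in\tau}\psi^j_i(y)\,z_i=y\Big\}.
\end{equation}
The sum is finite, since an orbit of a lattice contains at most one solution
$z$. By Lemma \ref{coupling} it does not depend on $\tau$, the function $m_j$
is $V$-invariant, $m_0=\Phi$, and $m_J=0$. It suffices to show that
$\nu_{m_j-m_{j-1}}$ is defined and lies in $\cR$.

The function $m_j-m_{j-1}$ is supported in the translates of $C_j$. On $C_j$ a
single simplex $\tau$ serves in \eqref{mj} for both $j$ and $j-1$. Write
$\omega_\tau$ as an integer combination of indicator functions of orbits. The
orbit of a point $z$ under a lattice $M'$ contributes to $m_j$ the indicator
function of
$$ \{y\in C_j\,|\,y-\beta(y)\in M'\},\qquad
\beta(y)=\sum_{i\in\tau}\psi_i^j(y)z_i . $$
It contributes in the same way to $m_{j-1}$, with a function $\beta'$ that
agrees with $\beta$ near the boundary of $C_j$. Extend $\beta$ and $\beta'$ to
smooth maps $\R^n\smallsetminus\{0\}\to\R^n$, homogeneous of degree zero and
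equal outside $C_j$. Extend $|N|^{1/n}$ from $C_j$ to a smooth positive
function $F$, homogeneous of degree one.

The map $\beta$ is bounded and its derivative is $O(|y|^{-1})$. So for large
$k\in\R^n$ the equation $y-\beta(y)=k$ has a unique solution $y(k)$. Put
$\varepsilon=1/|k|$ and $\hat y=\varepsilon y$. The equation becomes
$\hat y-\varepsilon\beta(\hat y)=k/|k|$. By the implicit function theorem
$\hat y$ is smooth in $(\varepsilon,k/|k|)$ up to $\varepsilon=0$. Thus
$a(k)=F(y(k))=|k|F(\hat y)$ agrees for large $k$ with a positive symbol. Define
$b$ in the same way from $\beta'$.

We have $a(k)=b(k)$ for large $k$ outside a cone slightly larger than $C_j$, so
the pair is elementary. The solutions of $y-\beta(y)\in M'$ and of
$y-\beta'(y)\in M'$ coincide outside $C_j$. Therefore the contribution of our
orbit to $\nu_{m_j-m_{j-1}}$ is $\nu_{a,b}$, formed with the lattice $M'$.
\endproof

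\begin{prop}\label{allPhi}
For every $V$-invariant periodic function $\Phi$ we have $\nu_\Phi\in\cR$.
\end{prop}

\proof Every rational number is the density of an integer multiple of some
$1_{mM}$. Choose such a function $\Psi$ with
$(1-2^{-n})\dens(\Psi)=\dens(\Phi)$. Then $\Phi-\Psi+\Psi_2$ has density zero,
and the result follows from Lemmas \ref{zero} and \ref{scale}.
\endproof

\subsection{The spectral triple}

Recall that a spectral triple is regular if, for every element $x$ of the
algebra, all iterated commutators of $|D|$ with $x$ and with $[D,x]$ are
bounded.

\begin{thm}\label{thmtorus}
Let $C\subset\R^n$ be any nonempty open cone. There is a Hermitian classical
elliptic symbol $D:\R^n\to\End(S_0)$ of order one, equal to $c_0(\xi)$ for
large $\xi\notin C$, with the following properties.
\begin{enumerate}
\item The eta function is $\eta(D,s)=L(\Lambda,V,s/n)$.
\item For every $\Theta$, the data $(\cA_\Theta,\ell^2(\Z^n)\otimes S_0,D)$
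form a regular $n^+$-summable spectral triple.
\item The sign of $D$ defines the same $K$-homology class as the sign of the
flat Dirac operator.
\end{enumerate}
The same holds with $L$ replaced by any integer combination of the
$\zeta_\epsilon$.
\end{thm}

For even $n$, the class in (3) is the graded one: the sign of $D$ anticommutes
with the grading up to finite rank. Of course $D$ itself cannot anticommute
with the grading if its eta function is nonzero.

\proof Write the given function of $s/n$ as $\sum_{\lambda>0}\nu(\lambda)
\lambda^{-s}$. Applying Proposition \ref{allPhi} to $1_\Lambda$ in each
orthant, we find elementary pairs $(a_j,b_j)$, with pointed cones $K_j$, such
that $\nu=\sum_j\nu_{a_j,b_j}$ for large $\lambda$. The sum is finite.

Choose a smooth map $\vartheta$ from $\R^n\smallsetminus\{0\}$ to the unit
sphere which is homogeneous of degree zero, homotopic to $\xi/|\xi|$, equal to
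$\xi/|\xi|$ outside $C$, and equal to a constant $\xi_0$ on some nonempty open
cone $C'\subset C$.

We now combine all the pairs into one. Any pointed cone $K$ can be moved into
any open cone by an element of ${\rm GL}_n(\Z)$. Indeed, in a suitable basis of
$\Z^n$ the coordinate $\xi_1$ is positive on $K\smallsetminus\{0\}$. High
powers of the map $\xi\mapsto\xi+\xi_1(0,1,0,\ldots,0)$ then contract $K$
towards the ray through the second basis vector. That vector can be sent to any
primitive vector, and the directions of primitive vectors are dense. Composing
$a_j$ and $b_j$ with an element of ${\rm GL}_n(\Z)$ does not change
$\nu_{a_j,b_j}$. So we may assume that, away from the origin, the $K_j$ are
disjoint and contained in $C'$.

Take cutoff functions $0\leq\chi_j\leq1$, homogeneous of degree zero, equal to
$1$ near $K_j$, with disjoint supports in $C'$. For large $\xi$ put
$$ b=\sum_j\chi_jb_j+\Big(1-\sum_j\chi_j\Big)|\xi|,\qquad
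a=b+\sum_j(a_j-b_j). $$
Then $(a,b)=(a_j,b_j)$ near $K_j$, and $a=b$ outside the $K_j$. Let $\Pi$ be
the orthogonal projection onto a line in the $+1$ eigenspace of $c_0(\xi_0)$.
For large $\xi$ we define
\begin{equation}\label{defD}
D(\xi)=b(\xi)\,c_0(\vartheta(\xi))+(a(\xi)-b(\xi))\,\Pi ,
\end{equation}
and we extend it to a smooth Hermitian symbol on $\R^n$. The matrix
\eqref{defD} has the eigenvalues $a(\xi)$ and $-b(\xi)$, and the others form
pairs $\pm b(\xi)$. So $D$ is elliptic, and $\sum\nu(\lambda)\lambda^{-s}$
differs from $\eta(D,s)$ by a finite sum of terms $\pm\lambda^{-s}$. For each
term choose a different large lattice point $k$ outside the $K_j$, where $D(k)$
has symmetric spectrum. Change the symbol in a small ball around $k$ so that
$D(k)$ has eigenvalues $\pm\lambda,0,\ldots,0$. This proves (1).

The commutator $[D,U_l]$ is $U_l$ times the multiplier $D(k+l)-D(k)$, which is
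$O(|l|)$. There is a constant $r_0$ such that, for $|k|\geq r_0(1+|l|)$, the
points $k$ and $k+l$ are either both in $C'$ or both outside the $K_j$. In
either case $|D(k)|$ and $|D(k+l)|$ commute with each other and with $D(k)$ and
$D(k+l)$. So at such $k$ each further commutator with $|D|$ multiplies by
$|D(k+l)|-|D(k)|=O(|l|)$. At the remaining $k$, all four matrices are
$O(1+|l|)$. Thus every iterated commutator is bounded by a polynomial in $|l|$,
which gives regularity. Summability follows from ellipticity. This proves (2).

Up to finite rank, the sign of $D$ is the multiplier $c_0(\vartheta(k))$. A
smooth homotopy from $\vartheta$ to $\xi/|\xi|$ gives a norm continuous
homotopy of Fredholm modules, graded when $n$ is even. This proves (3).
\endproof

The operators of Corollary \ref{corsign} and Theorem \ref{thmtorus} have the
same eigenvalues after opposite pairs are cancelled. In both cases they come
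from the numbers $\sign(N(\mu))|N(\mu)|^{1/n}$, the signed $n$-th roots of the
eigenvalues which survive the limit $h\to0$ in Proposition \ref{explicit}.

\section{Two obstructions}\label{Sobstr}

\subsection{Differential operators}

One would like the perturbation in Corollary \ref{corsign} to be a bundle
endomorphism, perhaps after changing the metric or the bundle. This is
impossible.

\begin{prop}
Suppose that $L(\Lambda,V,s)$ is not identically zero. Let $P$ be a
self-adjoint elliptic differential operator of positive order on a closed
manifold of odd dimension. Then $\eta(P,s)$ is not of the form
$\kappa\,r^{-s}L(\Lambda,V,s/n)$ with $\kappa\neq0$ and $r>0$.
\end{prop}

\proof Let $m$ be the dimension and $k$ the order. For a differential operator
$B$ of order $b$ there is an expansion
$$ \Tr(Be^{-tP^2})\sim\sum_{l\geq0}a_l\,t^{(l-m-b)/(2k)}\qquad(t\to0), $$
with $a_l=0$ when $l+b$ is odd (\cite{Gil}, \S 1.9). Since $m$ is odd, the
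constant term vanishes. Take $B=P^j$ with $j$ odd and positive. The Mellin
transform of the trace is $\Gamma(z)\eta(P,2z-j)$, and it has no pole at $z=0$.
Hence $\eta(P,-j)=0$.

On the other hand, Hecke's theta transformation formula (\cite{Neu}, Chapter
VII, \S\S 7--8) gives a functional equation
$$ \Gamma\Big(\frac{s+1}{2}\Big)^nL(\Lambda,V,s)
=c_1c_2^{\,s}\,\Gamma\Big(\frac{2-s}{2}\Big)^nL^*(1-s), $$
where $c_1\neq0$, $c_2>0$, and $L^*$ is a Dirichlet series over the dual
lattice. This series is not identically zero, so it has no large real zeros.
Thus $L(\Lambda,V,-j/n)\neq0$ for all large $j\equiv1\pmod{2n}$.
\endproof

\subsection{Flat principal symbols}

On the solvmanifold we did not have to change the principal symbol. In Theorem
\ref{thmtorus} we changed it in a narrow cone, and in general this cannot be
avoided.

\begin{prop}
Let $\K=\Q(\sqrt3)$, $\Lambda=\Z[\sqrt3]$ and $V=(2+\sqrt3)^\Z$. Let $D(\xi)$
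be a Hermitian classical symbol of order one on $\R^2$, of any matrix size.
Suppose that the square of its principal part is $q(\xi)$ times the identity,
for a positive definite quadratic form $q$. Then $\eta(D,s)$ is not a nonzero
multiple of $L(\Lambda,V,s/2)$.
\end{prop}

\proof The field has class number one and unit group $\pm V$, and the sign of
the norm is its genus character. So $L(\Lambda,V,s)=2F(s)$, where
$$ F(s)=\sum_{m\geq1}a_mm^{-s}=L(s,\chi_{-3})L(s,\chi_{-4}). $$
We have $a_1=1$, and $a_p=\pm2$ for primes $p\equiv\pm1\pmod{12}$. The function
$F$ is in the Selberg class, with degree $2$ and conductor $12$. By a theorem
of Kaczorowski and Perelli (\cite{KP1}; see also \cite{KP2}, \S 1.2), the twist
$$ F(s,\alpha)=\sum_ma_mm^{-s}e^{-2\pi i\alpha\sqrt m} $$
has a pole at $s=3/4$ whenever $\alpha=\sqrt{m/3}$ with $a_m\neq0$.

Suppose that $\eta(D,s)=\kappa F(s/2)$ with $\kappa\neq0$. A Dirichlet series
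determines its coefficients. So, up to an entire function,
$$ \kappa F(s/2,\alpha)=\Tr\big(D|D|^{-s-1}e^{-2\pi i\alpha|D|}\big)
=\sum_{k\in\Z^2}e^{-2\pi i\alpha\sqrt{q(k)}}u_s(k). $$
Here $u_s$ is an entire family of symbols of order $-s$, vanishing near the
origin, because $|D(\xi)|-\sqrt{q(\xi)}$ is a symbol of order zero for large
$\xi$. Poisson summation turns the sum into oscillatory integrals with phases
$\alpha\sqrt{q(\xi)}+\langle l,\xi\rangle$, for $l\in\Z^2$. Let $q^*$ be the
dual form, so that $q^*(\nabla\sqrt q)=1$. If $\alpha^2\notin q^*(\Z^2)$, the
gradients of these phases are bounded below by a positive multiple of $1+|l|$.
Repeated integration by parts then shows that the sum is entire in $s$.

It follows that $3q^*$ represents $1$ and every prime $p\equiv\pm1\pmod{12}$.
Vectors representing $1$, $11$ and $13$ are pairwise non-proportional, so
$3q^*$ has rational coefficients. Since it represents $1$, it is equivalent
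over $\Q$ to $x^2+dy^2$ for a positive squarefree integer $d$. But a prime
$p\equiv-1\pmod{12d}$ is inert in $\Q(\sqrt{-d})$, so it is not a value of this
form. Such primes exist by Dirichlet's theorem, and we have a contradiction.
\endproof

\end{document}
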